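\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\con}{\equiv}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\dia}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title{Powers of Two in the Modular Degree of a Neumann--Setzer Curve}
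\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p=u^2+64$ be prime, with $u\con 3\pmod 4$, and let $m$ be the
degree of the optimal map from $X_0(p)$ to a Neumann--Setzer curve.
Stein and Watkins determined the parity of~$m$ and conjectured a rule
for when $2$ exactly divides~$m$.  We show that $m\con -(u+1)/4\pmod 4$,
which proves their conjecture.  In the remaining case
$u\con 15\pmod{16}$, where their data showed no pattern, we prove that
$m\con (p-1)/8+h(-8p)/2\pmod 8$, where $h(-8p)$ is the class number of
$\Q(\sqrt{-2p})$.  Our main result is a formula for $\gcd(m,16)$, valid
for every Neumann--Setzer curve, in terms of an elementary sum of
indices modulo~$p$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $u\con 3\pmod 4$ be an integer for which $p=u^2+64$ is prime.  The
isogeny class of conductor~$p$ found by Neumann and Setzer
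\cite{neumann,setzer} consists of the $2$-isogenous curves
\begin{align*}
E_0&:\quad y^2+xy=x^3-\frac{u+1}{4}x^2+4x-u,\\
E_1&:\quad y^2+xy=x^3-\frac{u+1}{4}x^2-x.
\end{align*}
Their discriminants are $-p^2$ and $p$, and each has exactly two
rational points.  The optimal quotient of $X_0(p)$ in this class
is~$E_0$ \cite[\S5, Lem.~3]{mestre-oesterle}.  We write~$m$ for the
degree of the optimal map $\pi:X_0(p)\to E_0$.

Stein and Watkins \cite[Thm.~2.1]{sw} proved that $m$ is odd precisely
when $u\con3\pmod 8$.  They conjectured \cite[Conj.~4.1]{sw} that
$\ord_2(m)=1$ precisely when $u\con 7\pmod{16}$, and they could find no
rule for $\ord_2(m)$ when $u\con 15\pmod{16}$.  The parity of the modular
degree has since been studied for general elliptic curves by Calegari and
Emerton \cite{ce-odd}, Yazdani \cite{yazdani}, and Kazalicki and Kohen
\cite{kk}.  There are results on divisibility by~$4$ in \cite{kk,ks}, but
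they concern curves of positive rank and so do not apply to~$E_0$.

In Section~\ref{sec:four} we prove that $m\con-(u+1)/4\pmod 4$.  This
contains both the theorem and the conjecture just mentioned.  As in
\cite{kk}, the tool is Mestre's formula for the modular degree.

In Section~\ref{sec:sixteen} we go two steps further.  We show that for
$u\con15\pmod{16}$ the divisibility of $m$ by~$8$ is governed by the
class number of $\Q(\sqrt{-2p})$ modulo~$16$, and we compute $\gcd(m,16)$
for all~$u$.  The proof reduces the problem to the first three
coefficients of a polynomial $g_0+g_1t+g_2t^2+\cdots$ that defines the
Hecke algebra at the $2$-Eisenstein prime.  The coefficient~$g_0$ was
found by Mazur \cite{mazur}, the coefficient~$g_1$ is the subject of
Merel's paper \cite{merel}, and the degree was found by Calegari and
Emerton \cite{ce-eis}.  At Eisenstein primes of residue characteristic at
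least~$5$, Lecouturier \cite{lecouturier} related~$g_2$ to the sum
$\sum k\log(k)^2$; his paper also has results in residue
characteristic~$2$.  We use his idea of differentiating Eisenstein classes
with respect to the diamond operators.  The main work is to do this
without losing a factor of~$2$, because we need $g_2$ modulo~$8$ even
when $8$ exactly divides~$g_0$.  We achieve this by keeping track of the
signs of modular units on the real locus.

Section~\ref{sec:conj} contains examples and a conjecture.  Our results
determine $\ord_2(m)$ whenever it is at most~$3$, and they say when it is
at least~$4$.  They do not give its value in the latter case.

\subsection{Notation}\label{sec:notation}
Congruences modulo powers of~$2$ are taken in~$\Z_2$.  We write $h(-d)$
for the class number of the quadratic field of discriminant~$-d$.

By Wilson's theorem $\iota=\bigl(\frac{p-1}{2}\bigr)!$ is a square root
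of $-1$ modulo~$p$.  Fix a primitive root~$r$ such that
\begin{equation}\label{eqn:root}
r^{(p-1)/4}\con\iota\pmod p.
\end{equation}
Given any primitive root, either it or its inverse has this property.
For $a$ prime to~$p$, let $L(a)\in\{0,\dots,p-2\}$ be the index of~$a$,
so that $r^{L(a)}\con a\pmod p$.  Put
\[
S=\sum_{a=1}^{(p-1)/2}\binom{a}{2}\binom{L(a)}{2}.
\]

Let $X=X_0(p)$, let $J$ be its Jacobian, and let $\T$ be the Hecke algebra
acting on~$J$.  The Eisenstein ideal $\cI\subset\T$ is generated by $T_p-1$
and the $T_q-q-1$ for primes $q\ne p$, and $\m=(2,\cI)$.  On the upper half
plane and its quotients, $w$ is the involution $\tau\mapsto-1/(p\tau)$
and $c$ is the involution $\tau\mapsto-\bar\tau$.  A superscript~$+$ denotes
the part of a homology group fixed by~$c$.

\section{Determination of the Modular Degree Modulo 4}\label{sec:four}

\begin{theorem}\label{thm:four}
We have
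\[
m\con\frac{p-1}{24}\con-\frac{u+1}{4}\pmod 4.
\]
In particular, $\ord_2(m)=1$ if and only if $u\con7\pmod{16}$, and $4\mid m$
if and only if $u\con15\pmod{16}$.
\end{theorem}

Let $s_1,\dots,s_k$ be the supersingular elliptic curves over
$\overline{\F}_p$, and let $w_i=\frac12\#\Aut(s_i)$.  Each $w_i$ is $1$
or~$3$, since $p\con1\pmod4$.  The character group $\cX$ of the toric
part of~$J$ at~$p$ is the group of divisors of degree~$0$ on the~$s_i$, and
its monodromy pairing is given by $\langle s_i,s_j\rangle=w_i\delta_{ij}$
(see \cite[\S\S2--3]{ribet}).  The character group of~$E_0$ is~$\Z$, with
$\langle1,1\rangle=\ord_p(-p^2)=2$.  The map~$\pi$ induces adjoint maps
$\pi^*:\Z\to\cX$ and $\pi_*:\cX\to\Z$ with $\pi_*\pi^*=m$.  Thus
$v=\pi^*(1)=\sum v_is_i$ satisfies
\begin{equation}\label{eqn:norm}
\sum w_iv_i^2=\langle v,v\rangle=2m.
\end{equation}

\begin{lemma}\label{lem:odd}
Every $v_i$ is odd.
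\end{lemma}
\begin{proof}
Mestre's formula (\cite[Thm.~3]{mestre}; see also \cite{kk}) says that
a primitive vector of~$\cX$ on the line $\Q v$ has norm
$m\cdot\#E_0(\Q)_{\rm tor}=2m$.  So $v$ is primitive.  For all $i$ and~$j$,
\[
w_iv_i-w_jv_j=\langle s_i-s_j,v\rangle=\langle\pi_*(s_i-s_j),1\rangle\in2\Z.
\]
Hence the $v_i$ all have the same parity, and they are not all even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The square of an odd number is $1$ modulo~$8$.  So \eqref{eqn:norm},
Lemma~\ref{lem:odd} and Eichler's mass formula give
\[
2m\con\sum w_i\con\sum\frac1{w_i}=\frac{p-1}{12}\pmod 8.
\]
If $u=4j-1$, then $(p-1)/8=2j^2-j+8\con j\pmod 4$.  Therefore
$(p-1)/24\con-j\pmod4$.
\end{proof}

\section{Divisibility of the Modular Degree by 8 and 16}\label{sec:sixteen}

This section is devoted to our main result.

\begin{theorem}\label{thm:main}
Let $m$ and $S$ be as in Section~\ref{sec:intro}.
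\begin{enumerate}
\item If $u\con15\pmod{16}$, then
\[
m\con\frac{p-1}{8}+\frac{h(-8p)}{2}\pmod 8.
\]
\item For every Neumann--Setzer prime $p=u^2+64$,
\[
\gcd(m,16)=\gcd\Bigl(\frac{p-1}{8}+2S,\ 16\Bigr).
\]
\end{enumerate}
\end{theorem}

We begin with two elementary lemmas.  We then express $m$ in terms of the
coefficients $g_1$ and~$g_2$, and compute these coefficients on a cover
of~$X$ of degree~$8$.

\subsection{Sums of Indices}
We use two theorems of Gauss (see \cite[Ch.~7, 9]{bew}).  For our
primes they say that $2$ is a fourth power modulo~$p$, so that $4\mid L(2)$,
and that
\begin{equation}\label{eqn:gauss}
\binom{(p-1)/2}{(p-1)/4}\con\pm2u\pmod p.
\end{equation}

Let $G=\F_p^\times/\{\pm1\}$.  For $0<a<p$, let $\varepsilon(a)\in\{0,1\}$ be
the parity of~$a$, and let
\[
b(a)=\frac{a(a-p)}{2p}\in\Z_2.
\]
We regard $\varepsilon$ as a function on $\F_p^\times$ and $b$ as a function
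on~$G$.  Note that $b(a)-\binom a2\in\frac{p-1}{2}\Z_2$ for $0<a<p$.
In the ring $\Z_2[[y]]$ put $\gamma=1+y$, and let a bar denote the
automorphism $\gamma\mapsto\gamma^{-1}$.  Define $D=\gamma^{L(2)}-1$ and
\[
B=\sum_{a=1}^{(p-1)/2}b(a)\gamma^{L(a)},\qquad
P=\sum_{a=1}^{(p-1)/2}\bigl(\varepsilon(a)+\varepsilon(a/r)\bigr)\gamma^{L(a)}.
\]
Since $4\mid L(2)$, we have $D\in(2,y^4)$.  Write $B=b_0+b_1y+b_2y^2+\cdots$.
Then
\begin{equation}\label{eqn:b0b2}
b_0=-\frac{p^2-1}{24}\qquad\text{and}\qquad b_2-S\in\frac{p-1}{2}\,\Z_2.
\end{equation}

\begin{lemma}\label{lem:parity}
We have
\[
yB\con DP \pmod{(2,\gamma^{(p-1)/2}-1)},\qquad P\con1+y\pmod{(2,y^2)}.
\]
Moreover $b_2$ and $S$ are even.
\end{lemma}
\begin{proof}
We claim that $b(a)\con\varepsilon(a)+\varepsilon(a/2)\pmod2$.  Both sides
are functions on~$G$, so we may take $a=2k$ with $0<k<p/2$, and then both
are congruent to~$k$.  It follows that the coefficient of $\gamma^{L(a)}$ on
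either side of the first congruence is $b(a)+b(a/r)$.  As $4\mid(p-1)/2$,
we deduce that $yB\in(2,y^4)$.  So $b_2$ and $S$ are even.

Modulo $(2,y^2)$ we have $P\con n_0+n_1\gamma$.  Here $n_0$
(resp.~$n_1$) counts the even quadratic residues (resp.\ nonresidues)
$a\in(0,p)$ with $\varepsilon(a/r)=1$.  Let $\Pi_0$ (resp.~$\Pi_1$) be the
product in~$\F_p$ of all the even residues (resp.\ nonresidues) in $(0,p)$.
Each product has $(p-1)/4$ factors.  Dividing every factor by~$r$ and
using \eqref{eqn:root}, we get
\[
\iota^{-1}\Pi_0=(-1)^{n_0}\Pi_1,\qquad \iota^{-1}\Pi_1=(-1)^{n_1}\Pi_0.
\]
Now $\Pi_0\Pi_1=2^{(p-1)/2}\iota=\iota$.  Since $(p-1)/4$ is even, $\Pi_0^2$
is the product of all quadratic residues, which is~$-1$.  Hence
$\Pi_1/\Pi_0=\iota^{-1}$, so $n_0$ is even and $n_1$ is odd.
\end{proof}

{\em From here until the proof of Theorem~\ref{thm:main} we assume that
$u\con15\pmod{16}$.}  Then $p\con1\pmod{32}$, and $L$ induces a
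homomorphism $G\to\Z/16\Z$.  By \eqref{eqn:b0b2},
\begin{equation}\label{eqn:half}
\frac{b_0}{2}\con\frac{p-1}{8}\con-\frac{p-1}{8}\pmod 8
\qquad\text{and}\qquad b_2\con S\pmod 8.
\end{equation}

\begin{lemma}\label{lem:class}
We have $16\mid h(-4p)$ and $-b_1\con h(-8p)/2\pmod 8$.
\end{lemma}
\begin{proof}
We use the classical formulas (see \cite{berndt})
\begin{equation}\label{eqn:dirichlet}
\sum_{0<k<p/4}\Bigl(\frac kp\Bigr)=\frac{h(-4p)}2,\qquad
\sum_{0<k<p/8}\Bigl(\frac kp\Bigr)=\frac{h(-4p)+h(-8p)}4,
\end{equation}
which hold for primes $p\con1\pmod 8$.  For $0\le j\le8$, let $F_j$ be the
index of $(j(p-1)/16)!$.  Then $F_8=(p-1)/4\con0\pmod8$.  Since
$u\con\pm8\iota\pmod p$, congruence \eqref{eqn:gauss} gives
$2F_4\con-4L(2)\con0\pmod{16}$.  So $8\mid F_4$.

Expanding $(k/p)=(1-2)^{L(k)}$, we find
\[
\frac{h(-4p)}2\con\frac{p-1}4-2F_4+4\sum_{0<k<p/4}\binom{L(k)}2\pmod 8.
\]
Modulo $(2,y^4)$ we have $\gamma^{L(2)}\con1$ and
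$\sum_{a\in G}\gamma^{L(a)}\con0$.  As $b(2k)\con k\pmod 2$ for $0<k<p/2$,
we obtain
\[
B\con\sum_{\substack{0<k<p/2\\ k\text{ odd}}}\gamma^{L(k)}
\con\sum_{\substack{0<k<p/2\\ k\text{ even}}}\gamma^{L(k)}
\con\sum_{0<k<p/4}\gamma^{L(k)}\pmod{(2,y^4)}.
\]
So the sum of binomial coefficients above has the parity of~$b_2$, which is
even.  This proves that $16\mid h(-4p)$.

For the rest of the proof we work modulo~$8$.  Represent $G$ by the numbers
$16k$ with $0<k<p/2$.  If $ip/16<k<(i+1)p/16$, then the least positive
residue $16k-ip$ is congruent to $-i$ modulo~$16$, so
$b(16k)\con\binom{i+1}2$.  Also $L(16k)\con L(k)$.  Hence
\[
b_1\con\sum_{i=0}^7\binom{i+1}2(F_{i+1}-F_i)\con-\sum_{j=1}^7jF_j.
\]
Taking $k=j(p-1)/16$ in the congruence
$\binom{(p-1)/2}{k}\con(-4)^{-k}\binom{2k}{k}\pmod p$ shows that
$F_{8-j}\con F_j-F_{2j}$ for $1\le j\le3$.  Thus $F_7\con F_1-F_2$,
$F_6\con F_2$ and $F_5\con F_3-F_2$, which gives $-b_1\con4F_2$.  Finally,
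the second sum in \eqref{eqn:dirichlet} is congruent to $(p-1)/8-2F_2$
modulo~$4$.  So $4F_2\con(h(-4p)+h(-8p))/2\con h(-8p)/2$.
\end{proof}

\subsection{The Hecke Algebra at the 2-Eisenstein Prime}
Fix a prime~$\ell$ with $\ell\con-1\pmod{16}$ and $\ell\con r^{-1}\pmod p$,
and put $x=T_\ell-\ell-1$.  Let $H=H_1(X,\Z_2)$, let $e$ be the modular
symbol $\{0,\infty\}$, and let
\[
A=H_1(X,\text{cusps};\Z_2)^+=\Z_2e\oplus H^+.
\]
Since $\ell\con3\pmod4$ and $\ell$ is a nonresidue modulo~$p$, it is a
good prime in the sense of Mazur.  We use the following facts.
\begin{itemize}
\item[(a)] We have $\T_\m=\Z_2[x]$, $\cI\T_\m=x\T_\m$ and
$\T_\m/x\T_\m=\Z_2/\frac{p-1}{12}\Z_2$
\cite[II.9.7, II.16.1, II.16.2]{mazur}.
\item[(b)] Over $\T_\m$, the module $H_\m$ is free of rank~$2$, and $H_\m^+$
is free of rank~$1$ with generator~$xe$ \cite[II.16.3, II.18.10]{mazur}.
\item[(c)] The group $J(\R)$ is connected \cite[Prop.~5]{merel}.
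Equivalently, $H$ is free over the group ring $\Z_2[c]$.
\end{itemize}
By (a) we can write $\T_\m=\Z_2[t]/(g(t))$, with $t$ mapping to~$x$, where
\[
g(t)=g_0+g_1t+g_2t^2+\cdots,\qquad g_0=\frac{p-1}{12}.
\]
The leading coefficient of~$g$ is odd and all the others are even.

The next lemma is one inequality of the formula of Calegari and Emerton
\cite{ce-eis} for $\deg g$ in terms of $h(-4p)$.  We include a short proof.

\begin{lemma}\label{lem:rank}
We have $\deg g\ge7$.  In particular, $g_1,\dots,g_4$ are even.
\end{lemma}
\begin{proof}
The set $\cF$ of fixed points of~$w$ on~$X$ consists of the pairs
$(E,E[\sqrt{-p}])$, where $E$ has complex multiplication by
$\Z[\sqrt{-p}]$.  It is a torsor under the class group~$\Cl$ of this ring.
Let $J^-=J/(1+w)J$, and let $\F_2[\cF]^0$ be the space of divisors of
degree~$0$ on~$\cF$, taken modulo~$2$.  There is a natural map
$\psi:\F_2[\cF]^0\to J^-[2]$.

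If a divisor $\delta$ on $\cF$ has the form $(1+w)\delta'+{\rm div}(\phi)$,
then $\phi\circ w=\pm\phi$.  The orders of $\phi$ at the points of~$\cF$
are then all even or all odd.  So $\ker\psi$ has dimension at most~$1$.

For a prime $q\ne p$ and $f\in\cF$, the divisor $T_qf$ is fixed by~$w$.  Its
part supported on~$\cF$ is $\sum\mathfrak q\cdot f$, summed over the
ideals $\mathfrak q$ of norm~$q$.  Hence $\psi$ carries the operator
$\sum\mathfrak q$ to~$T_q$.  Let $V\subset\F_2[\cF]^0$ be the subspace fixed
by the odd part of~$\Cl$.  By Lemma~\ref{lem:class}, $\dim V\ge15$.  Every
ideal class acts unipotently on~$V$.  The number of ideals of norm~$q$ is
even for odd~$q\neq p$, and is~$1$ for $q=2$.  Also $T_p=-w=1$ on~$J^-$.  So
$\m$ acts nilpotently on $\psi(V)$, and (b) gives
\[
2\deg g\ge\dim J^-[2]_\m\ge\dim\psi(V)\ge14.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:degree}
We have $m\con g_1\pmod8$.  There is a unit $\kappa\in\Z_2^\times$ such that
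\[
\kappa m\con\frac{p-1}8+2g_1+2g_2\pmod{16}.
\]
\end{lemma}
\begin{proof}
The operator $x$ acts on $E_0$ as the even integer
$\alpha=-\#E_0(\F_\ell)$, and $g(\alpha)=0$.  The discriminants $-p^2$
and~$p$ are nonsquares modulo~$\ell$, so $E_0(\F_\ell)$ and $E_1(\F_\ell)$
each have only one point of order~$2$.  A point of order~$4$ in
$E_0(\F_\ell)$ would map to a point of order~$2$ in $E_1(\F_\ell)$ lying
outside the kernel of the dual isogeny, which is impossible.  Hence
$\ord_2(\alpha)=1$.

Write $g(t)=(t-\alpha)k(t)$.  Because $\pi$ is optimal, the map
$\pi_*:H_\m\to H_1(E_0,\Z_2)$ is surjective, and the image of~$\pi^*$ is
saturated.  By (b) this image is $H_\m[x-\alpha]=k(x)H_\m$.  As
$\pi_*\pi^*=m$, it follows that $m$ is a unit times
$k(\alpha)=g'(\alpha)$.

By Lemma~\ref{lem:rank}, $g'(\alpha)\con g_1\pmod 8$.  Since $4\mid m$ by
Theorem~\ref{thm:four}, we get $4\mid g_1$ and $m\con g_1\pmod8$.  Using
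that $g_4$ is even, we also get
\[
-\frac\alpha2g'(\alpha)=\frac{3g(\alpha)-\alpha g'(\alpha)}2
=\sum_{i\ge0}\frac{3-i}2g_i\alpha^i
\con\frac32g_0+\alpha g_1+\frac{\alpha^2}2g_2\pmod{16}.
\]
Here $\alpha g_1\con2g_1$ and $\alpha^2/2\con2\pmod{16}$.
\end{proof}

Consider the homomorphism $\Gamma_0(p)\to\Z/8\Z$ that sends a matrix with
lower right entry~$d$ to~$L(d)$.  It kills the parabolic elements, and it
kills the elliptic ones because $32\mid p-1$.  So it induces a map
$L:H\to\Z/8\Z$, with $L(\{0,k/d\})=L(d)$ for a reduced fraction $k/d$ with
$p\nmid d$.  This map is invariant under~$c$.  It kills $\cI H$, since
$\cI$ kills the Shimura subgroup \cite[II.11.7]{mazur}.  By (c) we may define
$\lambda:A\to\Z/8\Z$ by
\[
\lambda(e)=0,\qquad\lambda((1+c)z)=L(z)\quad(z\in H).
\]
The following lemma is an instance of the formalism of higher Eisenstein
elements in \cite{lecouturier}.  We write $\partial$ for the boundary map.

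\begin{lemma}\label{lem:read}
Let $\cE,\cE_1,V\in A$ satisfy
\[
x\cE=0,\qquad\partial\cE=g_0\,\partial e,\qquad
x\cE_1\con\cE+4V\pmod{8A},\qquad xV\in2A.
\]
Then $\partial\cE_1\con g_1\,\partial e\pmod 8$ and
$\lambda(\cE_1)\con-g_2\pmod{(8,g_1)}$.
\end{lemma}
\begin{proof}
Both $\partial$ and $\lambda$ factor through the quotient
$A_\m=\Z_2e\oplus H_\m^+$ of~$A$, and we work in this quotient.  By (b), the
map $k(t)\mapsto k(x)e$ identifies $\Z_2[t]/(tg(t))$ with~$A_\m$.  The
definition of~$T_\ell$ gives
\[
xe=-(1+c)\sum_{j=1}^{(\ell-1)/2}\{0,j/\ell\},
\]
so $\lambda(xe)=-\frac{\ell-1}2L(\ell)=-1$ in $\Z/8\Z$.  Also $\lambda$ kills
$xH^+$.  Therefore
\[
\partial(k(x)e)=k(0)\,\partial e,\qquad\lambda(k(x)e)=-k'(0).
\]

The first two hypotheses force $\cE=g(x)e$.  The last one forces $V$ to be a
multiple of~$\cE$ modulo~$2$.  If $\cE_1=k(x)e$, then the third hypothesis
says that
\[
k(t)\con\beta\,\frac{g(t)-g_0}{t}+f(t)g(t)\pmod 8
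\]
for some $\beta\con1\pmod4$ and $f\in\Z_2[t]$; here we use $8\mid g_0$.  As
$g_1$ and $g_2$ are even, we conclude that $k(0)\con g_1$ and
$k'(0)\con g_2+f(0)g_1\pmod8$.
\end{proof}

\subsection{A Cover of Degree 8}
Let $\nu:X'\to X$ be the unramified cyclic cover of degree~$8$ defined
by~$L$.  Let $Y'$ and $Y$ be the complements of the cusps.  Write $\dia d$ for
the automorphism of $X'$, or of $X_1(p)$, induced by a matrix in
$\Gamma_0(p)$ with lower right entry~$d$.  We let $\gamma$ act on $X'$
as~$\dia r$.  Then
\[
\cH=H_1(X',\text{cusps};\Z_2)
\]
is a module over $\Lambda=\Z_2[[y]]/(\gamma^8-1)$.  The involution $c$
commutes with $\gamma$ and~$w$ and fixes every cusp, and
$w\gamma=\gamma^{-1}w$.  Put
\[
N=1+\gamma+\dots+\gamma^7=8+28y+56y^2+\cdots,
\]
so that $\Lambda/(2,N)=\F_2[y]/(y^7)$.

We identify $\cH$ with $H^1(Y',\Z_2)$ by Poincar\'e duality, and we do the
same on~$X$.  Then $\partial$ becomes the residue divisor and $\nu_*$ becomes
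the trace.  The action of~$c$ on homology becomes $-c^*$, and that of
$\dia d$ becomes $\dia{d^{-1}}^*$.  We let $T_\ell$ act on~$\cH$ through its
usual action on cohomology.  It commutes with $\gamma$, $c$ and~$\nu_*$.

The real locus of~$X$ is the circle made of the geodesics $\{0,\infty\}$
and $\{\infty,1/2\}$ (see \cite{snowden}).  So the fixed locus of~$c$ on~$X'$
is made of the sixteen arcs $\gamma^j\{0,\infty\}$ and
$\gamma^j\{\infty,1/2\}$.  In $\cH$ put
\[
e=\{0,\infty\},\qquad s=e+\{\infty,1/2\},\qquad\cA=\Lambda e+(1+c)\cH.
\]
Note that $2s\in\cA$, and that the cusp $1/2$ is $\dia2\,0$.

\begin{lemma}\label{lem:real}
Every $z\in\cH^+$ is congruent modulo $\cA$ to $Rs$ for some $R\in\Lambda$.
The image $\rho(z)$ of~$R$ in $\F_2[y]/(y^7)$ depends only on~$z$.  If $z$ is
represented by a $c$-invariant chain whose multiplicity along
$\gamma^j\{\infty,1/2\}$ has parity~$\delta_j$, then
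$\rho(z)=\sum\delta_j\gamma^j$.  Moreover
$\rho(wz)=\gamma^{-L(2)}\overline{\rho(z)}$.
\end{lemma}
\begin{proof}
Take a $c$-invariant triangulation of~$X'$ in which the cusps are vertices
and the real locus is a subcomplex.  Represent $z$ by a relative cycle, and
write $(c-1)z=\partial C$.  Then $(1+c)C$ is a $c$-invariant $2$-cycle, so it
is zero, because $c$ reverses orientation.  As $c$ permutes the triangles
freely, $C=(c-1)C'$ for some~$C'$.  Replacing $z$ by $z-\partial C'$, we may
assume that $z$ is an invariant chain.

Now $z=z_0+(1+c)z_1$, with $z_0$ supported on the real locus.  The part of
$\partial z_1$ off the real locus is killed by $1+c$, so it lies in the image
of $1-c$.  We can remove it by adding to~$z_1$ a chain in the image of~$1-c$.
We can then make $z_1$ a relative cycle by adding a chain on the real locus,
and this changes $z_0$ by twice a chain.  After this $z_0$ is a relative
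cycle too, hence a combination of the sixteen arcs.  This proves the existence
of~$R$, with $R\con\sum\delta_j\gamma^j\pmod2$.

For uniqueness, suppose that $Rs+R'e=(1+c)z_1+\partial C$ as chains.  Then
$(1-c)C=k[X']$ for some $k\in\Z_2$.  The two triangles containing a real edge
are exchanged by~$c$.  So every real edge has coefficient congruent to~$k$
modulo~$2$ in $\partial C$, while it has even coefficient in $(1+c)z_1$.
Hence $R\con kN\pmod2$.

Finally, $we=-e$.  So $w$ carries $\{\infty,1/2\}$ to the real arc at the
cusp~$0$ other than~$e$, namely $-\dia2^{-1}\{\infty,1/2\}$.  Thus
$ws\con\gamma^{-L(2)}s\pmod{\cA}$, and the last assertion follows.
\end{proof}

For $z\in\cH\otimes\Q$ write $\partial z=R_0\cdot(0)+R_\infty\cdot(\infty)$
with $R_0,R_\infty\in\Lambda\otimes\Q$, and set $\sigma(z)=R_0+R_\infty$.  The
map $\sigma$ is $\Lambda$-linear and takes $\cH$ into $y\Lambda$.  It satisfies
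\[
\sigma(e)=0,\qquad\sigma(s)=D,\qquad\sigma(cz)=\sigma(z),\qquad
\sigma(wz)=\overline{\sigma(z)}.
\]

\begin{lemma}\label{lem:descent}
The map $\nu_*:\cH\to H_1(X,\text{\rm cusps};\Z_2)$ is surjective with
kernel~$y\cH$.  Moreover:
\begin{enumerate}
\item If $z\in\cH^+$, $\nu_*z=0$ and $y\mid\rho(z)$, then $z\in y\cH^+$.
\item If $z\in\cH^+$ and $yz=0$, then $\nu_*z=4V$ with $V\in A$ and
$xV\in2A$.
\item If $z\in\cH$, $\nu_*z\in H$ and $\sigma(z)=y\mu$, then the constant term
of~$\mu$ is $L(\nu_*z)$ modulo~$8$.
\end{enumerate}
\end{lemma}
\begin{proof}
The cover $Y'\to Y$ retracts onto a cover of finite graphs.  So $\cH$ is the
cokernel of a coboundary map between free $\Lambda$-modules.  Reducing this
map modulo~$y$ gives the coboundary map for~$Y$, which proves the first
assertion.

(1) We can write $z=yRs+R'e+(1+c)z_1$ with $R,R'\in\Lambda$ and
$\nu_*z_1\in H$.  From $\nu_*z=0$ we get $R'\in y\Lambda$ and
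$(1+c)\nu_*z_1=0$.  By (c), $\nu_*z_1=(1-c)\nu_*z_2$ for some $z_2\in\cH$.
Then $z_1-(1-c)z_2\in y\cH$, so $(1+c)z_1\in y\cH^+$.

(2) The Hochschild--Serre spectral sequence gives an exact sequence
\[
0\to H^1(Y,\Z_2)\xrightarrow{\nu^*}H^1(Y',\Z_2)^{\gamma}\to H^2(\Z/8\Z,\Z_2).
\]
Here $c^*$ acts trivially on the last group, while $c^*z=-z$.  Hence
$2z=\nu^*V$ with $V\in A$, and $\nu_*z=4V$.  The reduction of~$V$ lies in the
kernel of $H^1(Y,\F_2)\to H^1(Y',\F_2)$.  This kernel is spanned by $L$
modulo~$2$, which is killed by~$x$.

(3) The class of $\sigma(z)$ in $y\Lambda/y^2\Lambda\cong\Z/8\Z$ depends only
on~$\nu_*z$.  So it is enough to take $z=\{0,M0\}$, where $M\in\Gamma_0(p)$
has lower right entry~$d$.  In that case $\sigma(z)=\gamma^{L(d)}-1$.
\end{proof}

\subsection{Eisenstein Classes}
Let $\zeta=\exp(2\pi i/p)$ and $q=\exp(2\pi i\tau)$, and let $\eta$ be the
Dedekind eta function.  For $a\in\F_p^\times$ choose an {\em even} integer
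$\tilde a$ that represents~$a$, and put
\[
K_a(\tau)=\Bigl(\sin\frac{\pi\tilde a}{p}\,
\prod_{n\ge1}\frac{(1-\zeta^aq^n)(1-\zeta^{-a}q^n)}{(1-q^n)^2}\Bigr)^p.
\]
Up to a constant independent of~$a$, this is the $p$th power of the Klein
form with parameter $(0,\tilde a/p)$.  By the transformation laws in
\cite[Ch.~2, \S1]{kl}, a matrix in $\Gamma_0(p)$ with lower right entry~$d$,
acting in weight~$-p$, carries $K_a$ to $K_{ad}$.  Define
\[
\omega_a=\frac1{2\pi ip}\,d\log(K_a\eta^{2p})
=\Bigl(\frac1{12}-\sum_{n,k\ge1}n(\zeta^{ak}+\zeta^{-ak})q^{nk}\Bigr)d\tau.
\]
This is a differential on $Y_1(p)$, it depends only on $\pm a$, and
$\dia d^*\omega_a=\omega_{ad}$.  The $q$-expansion shows that
$T_\ell\omega_a=\ell\omega_a+\omega_{a\ell}$.  By the formula for the orders of
Siegel functions \cite[Ch.~2, \S1]{kl}, the residue of $\omega_a$ is
$1/12$ at $\dia d\infty$ and $b(ad)+p/12$ at~$\dia d0$.

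Let $G_0\subset G$ be the subgroup of index~$8$; its order $(p-1)/16$ is even.
Let $Z\in\cH\otimes\Q$ be the class of $\sum_{a\in G_0}\omega_a$, which is the
trace of~$\omega_1$ to~$Y'$.  Put $Z'=wZ$.  Both classes are fixed by~$c$,
since the $q$-expansions are real.  By our choice of~$\ell$, the operator
$\dia\ell^*$ acts on~$\cH$ as~$\gamma$, and $wT_\ell w=\gamma^{-1}T_\ell$.  Hence
\begin{equation}\label{eqn:hecke}
T_\ell Z=(\ell+\gamma)Z,\qquad T_\ell Z'=(1+\ell\gamma)Z'.
\end{equation}
The residues give
\begin{equation}\label{eqn:boundary}
\partial Z=\Bigl(B+\frac{p(p-1)}{192}N\Bigr)\cdot(0)
+\frac{p-1}{192}N\cdot(\infty),
\qquad\sigma(Z)=B-\frac{b_0}8N.
\end{equation}
The trace $\nu_*Z$ is the class of
$\frac1{2\pi i}d\log(\eta(p\tau)/\eta(\tau))$.  In particular
$\nu_*Z'=-\nu_*Z$.

\begin{lemma}\label{lem:integral}
The classes $yZ$ and $Z\pm\gamma Z'$ lie in~$\cH^+$.  Moreover $\rho(yZ)$ is
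the image of~$P$ in $\F_2[y]/(y^7)$.
\end{lemma}
\begin{proof}
The class $pyZ$ is that of $\frac1{2\pi i}d\log\Phi$, where
$\Phi=\prod_{a\in G_0}K_{a/r}/K_a$ is a unit on~$Y'$.  So $yZ\in\cH^+$.  In
homology, $pyZ$ is represented by the inverse image under~$\Phi$ of the
positive real axis.  This chain is $c$-invariant.  It has odd multiplicity
along exactly those real arcs on which $\Phi>0$.  On the line
${\rm Re}(\tau)=1/2$ the function $K_a$ has the sign of
$\sin(\pi\tilde a/p)$, which is $(-1)^{\varepsilon(a)}$.  So the sign of~$\Phi$
on $\gamma^j\{\infty,1/2\}$ is
\[
\prod_{a\in r^jG_0}(-1)^{\varepsilon(a)+\varepsilon(a/r)}.
\]
By Lemma~\ref{lem:real}, $\rho(yZ)$ is the image of $N+P$, hence of~$P$.

Under $\Gamma_1(p)$, the function $(K_1\eta^{2p})^6$ transforms by the
character of~$\eta^{12}$, which is a character of ${\rm PSL}_2(\Z)$ of
order~$2$.  The periods of the trace of~$\omega_1$ are obtained from those
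of~$\omega_1$ by corestriction.  Restriction followed by corestriction is
multiplication by the index~$\#G_0$, which is even.  Hence $6pZ$ has integral
periods, and $2Z\in\cH^+$.

Since $p\con1\pmod4$, the function $(\eta(\tau)/\eta(p\tau))^6$ is invariant
under $\Gamma_0(p)$.  So the quotient of $(K_1\eta^{2p})^3$ by its
composite with~$w$ is a unit on $Y_1(p)$.  Thus $3p(\omega_1-w^*\omega_1)$ has
integral periods, and taking the trace gives $Z-Z'\in\cH^+$.

Finally $yZ'=-\gamma w(yZ)$ and $2Z'=w(2Z)$ lie in~$\cH^+$.  The classes
$Z\pm\gamma Z'$ are integral combinations of these two and $Z-Z'$.
\end{proof}

We can now compute the two coefficients.  The first congruence below is a
form of Merel's theorem \cite{merel}.

\begin{proposition}\label{prop:coeffs}
We have
\[
g_1\con\frac{p-1}8-b_1\pmod 8,\qquad
g_2\con\frac{p-1}8-b_2\pmod{(8,g_1)}.
\]
\end{proposition}
\begin{proof}
{\em Step 1: Division by $y$.}
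Let $U=Z+\gamma Z'\in\cH^+$.  Then $\nu_*U=0$ and $yU=yZ-\gamma^2w(yZ)$.  By
Lemmas~\ref{lem:real} and~\ref{lem:integral}, $y\rho(U)$ is the image of
\[
Q=P+\gamma^{2-L(2)}\overline P.
\]
Modulo $(2,y^3)$ we have $\gamma^{L(2)}\con1$, and Lemma~\ref{lem:parity}
gives $P\con\gamma+\delta y^2$ with $\delta\in\{0,1\}$.  It follows that
$\gamma^2\overline P\con P$, so $Q\in(2,y^3)$.  Hence $y\mid\rho(U)$.  By
Lemma~\ref{lem:descent}(1), $U=yZ_1$ for some $Z_1\in\cH^+$.  Since
$y^2\rho(Z_1)$ is the image of~$Q$, we also have $y\mid\rho(Z_1)$.  We can
therefore write
\begin{equation}\label{eqn:z1}
Z_1=Rs+R'e+(1+c)z,
\end{equation}
where $z\in\cH$, $\nu_*z\in H$, $R'\in\Lambda$, and
\begin{equation}\label{eqn:R}
R\in y\Z_2[[y]],\qquad y^2R\con Q\pmod{(2,y^7)}.
\end{equation}

\smallskip
\noindent{\em Step 2: The Hecke relation.}
Put $\cE=\nu_*(Z-\gamma Z')=2\nu_*Z$ and $\cE_1=\nu_*Z_1$.  Both lie in~$A$.
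By \eqref{eqn:hecke} and \eqref{eqn:boundary}, $x\cE=0$ and
$\partial\cE=g_0\,\partial e$.  The operator
$x'=T_\ell-\frac{\ell+1}2(1+\gamma)$ satisfies $\nu_*x'=x\nu_*$.  By
\eqref{eqn:hecke},
\[
x'U=\frac{1-\ell}2\,y\,(Z-\gamma Z').
\]
So $x'Z_1-\frac{1-\ell}2(Z-\gamma Z')$ is an element of $\cH^+$ killed by~$y$.
We apply Lemma~\ref{lem:descent}(2) to it, noting that
$(1-\ell)/2\con1\pmod8$.  This shows that $\cE$ and $\cE_1$ satisfy the
hypotheses of Lemma~\ref{lem:read}.  It remains to compute $\partial\cE_1$ and
$\lambda(\cE_1)$.

\smallskip
\noindent{\em Step 3: The boundary of $\cE_1$.}
Write $\partial Z_1=R_0\cdot(0)+R_\infty\cdot(\infty)$.  By
\eqref{eqn:boundary}, the coefficient of $(0)$ in $\partial U$ is
$B-\frac{b_0}8N$, and this must equal $yR_0$ in~$\Lambda$.  So the constant
term of~$R_0$ is $b_1-\frac72b_0$ modulo~$8$.  Now $\partial\cE_1$ is this
constant term times $(0)-(\infty)=-\partial e$.  The first congruence follows
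from Lemma~\ref{lem:read} and \eqref{eqn:half}.

\smallskip
\noindent{\em Step 4: The value of $\lambda$ at $\cE_1$.}
With $z$ as in \eqref{eqn:z1}, write $\sigma(z)=y\mu$, where
$\mu\in\Z_2[[y]]$ has constant term~$\mu_0$.  As $y\mid R$, we have
$\nu_*(Rs)=0$.  So Lemma~\ref{lem:descent}(3) gives
\[
\lambda(\cE_1)=L(\nu_*z)\con\mu_0\pmod8.
\]
Apply $\sigma$ to the equation $yU=y^2Z_1$, using that $yN=\gamma^8-1$.  We
obtain an identity
\begin{equation}\label{eqn:lift}
y(B+\gamma\overline B)-y^2RD-2y^3\mu=(\gamma^8-1)C
\end{equation}
in $\Z_2[[y]]$, for some power series~$C$.

Since $16\mid(p-1)/2$, Lemma~\ref{lem:parity} gives
$yB\con DP\pmod{(2,y^{16})}$.  Applying the bar gives
$y\gamma\overline B\con\gamma^{2-L(2)}D\overline P$ to the same modulus.  So
the left side of \eqref{eqn:lift} is congruent to $D(Q-y^2R)$ modulo
$(2,y^{16})$.  By \eqref{eqn:R}, and because $D\in(2,y^4)$, it lies in
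$(2,y^{11})$.  As $\gamma^8-1\con y^8\pmod2$, we conclude that
\[
C\con2(c_0+c_1y+c_2y^2)\pmod{y^3}\qquad\text{with }c_0,c_1,c_2\in\Z_2.
\]

For every integer $k$ we have
$\gamma^k+\gamma^{1-k}\con2+y+2\binom k2y^2\pmod{y^3}$.  Also $y^3$ divides
$yRD$.  Dividing \eqref{eqn:lift} by~$2y$ therefore gives
\[
b_0+\frac{b_0}2y+(b_2-\mu_0)y^2
\con(8+28y+56y^2)(c_0+c_1y+c_2y^2)\pmod{y^3}.
\]
Comparing coefficients, we find in turn that $c_0=b_0/8$, that $c_1=-3c_0$,
and that
\[
b_2-\mu_0\con28c_1\con4c_0=\frac{b_0}2\pmod8.
\]
The second congruence now follows from Lemma~\ref{lem:read} and
\eqref{eqn:half}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $u\con15\pmod{16}$.  By Lemma~\ref{lem:degree},
Proposition~\ref{prop:coeffs} and Lemma~\ref{lem:class},
\[
m\con g_1\con\frac{p-1}8-b_1\con\frac{p-1}8+\frac{h(-8p)}2\pmod8.
\]
This is (1).

If $8\mid m$, then $8\mid g_1$.  So $g_2\con(p-1)/8-S\pmod8$, by
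Proposition~\ref{prop:coeffs} and \eqref{eqn:half}.  Since $16\mid(p-1)/2$,
Lemma~\ref{lem:degree} gives
\[
\kappa m\con\frac{3(p-1)}8-2S\con-\Bigl(\frac{p-1}8+2S\Bigr)\pmod{16},
\]
which proves (2) in this case.  If $8\nmid m$, then $m\con g_1\con4\pmod8$.
We then know $g_2$ modulo~$4$, so the last display holds modulo~$8$.  Thus
both sides of (2) equal~$4$.

Suppose finally that $u\not\con15\pmod{16}$.  By Lemma~\ref{lem:parity}, $S$
is even.  So Theorem~\ref{thm:four} gives
\[
\frac{p-1}8+2S\con3m\not\con0\pmod4,
\]
and (2) holds again.
\end{proof}

\section{Examples and a Conjecture}\label{sec:conj}

\subsection{The Examples of Stein and Watkins}
Four curves with $u\con15\pmod{16}$ are listed in \cite[\S4.1]{sw} to show
the irregular behavior of $\ord_2(m)$.

For $u=-17$ we have $p=353$ and $h(-8p)=24$.  So
Theorem~\ref{thm:main}(1) gives $m\con44+12\con0\pmod8$.  The primitive root
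$r=118$, the inverse of~$3$, satisfies \eqref{eqn:root}, and with it
$S\con6\pmod8$.  Thus $\gcd(m,16)=\gcd(56,16)=8$, in agreement with the value
$m=24$.  For $u=-33$ we have $p=1153$ and $h(-8p)=64$.  So
$m\con144+32\con0\pmod8$, in agreement with $m=96$.

For $u=127$ and $u=175$ the listed degrees are exactly divisible by~$4$.
Reading the theorem in the other direction, we find that $h(-8p)$ is exactly
divisible by~$8$ for $p=16193$, and is divisible by~$16$ for $p=30689$.

In general it is not necessary to compute $h(-8p)$ in order to apply
Theorem~\ref{thm:main}(1).  Leonard and Williams \cite{lw} decide whether
$16\mid h(-8p)$ from a representation of~$p$ by the form $X^2-2Y^2$.

\subsection{The Modular Degree Modulo 8}
Theorems~\ref{thm:four} and~\ref{thm:main}(1) suggest the following common
refinement.

\begin{conjecture}
For every Neumann--Setzer prime~$p$,
\[
m\con\frac{p-1}{24}+\frac{h(-8p)}2\pmod8.
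\]
\end{conjecture}

For $u\con15\pmod{16}$ this is Theorem~\ref{thm:main}(1).  For other~$u$ it
concerns the odd part of~$m$, and we have not proved it.  It holds for
$p=73$, $89$, $113$ and $233$.  For these primes the modular degrees are $3$,
$5$, $6$ and $27$ (see \cite{cremona}), and the class numbers $h(-8p)$ are
$16$, $8$, $8$ and~$8$.

\end{document}
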